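\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\BB}{\mathbb B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Chernoff's theorem on Riemannian manifolds]{Chernoff's theorem on quasi-analytic functions for arbitrary Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Chernoff's theorem on quasi-analytic functions on every connected Riemannian manifold, for every $p\in[1,\infty]$, with vanishing assumed at a single point. The Carleman condition is needed only locally, and the metric need only be Lipschitz. On compact manifolds we prove a finite version, in which a partial sum of the Carleman series bounds the order of vanishing and the exponent in a Remez inequality. The Carleman condition and the range of $p$ are optimal, and Lipschitz cannot be replaced by H\"older. The results answer the questions of Bhowmik, Pusti and Ray on Euclidean and symmetric spaces.
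\end{abstract}

\subjclass[2020]{Primary 26E10, 35B60; Secondary 43A85, 58J05}
\keywords{Quasi-analyticity, Chernoff's theorem, unique continuation, Remez inequality}

\maketitle

\section{Introduction}

The Denjoy--Carleman theorem describes the bounds on the derivatives of a function of one variable under which the function is determined by its Taylor series at a point. Chernoff discovered that in several variables it is enough to bound the powers of the Laplacian. We say that $f$ has a \emph{zero of order $N$} at $x_0$ if $f(x)=O(|x-x_0|^N)$ in local coordinates, and a \emph{zero of infinite order} if this holds for every $N$.

\begin{thm}[\cite{Ch}, Theorem 6.1]\label{thm-ch}
Let $f\in C^\infty(\R^n)$ satisfy $\Delta^mf\in L^2(\R^n)$ for all $m\ge0$ and $\sum_{m\ge1}\|\Delta^mf\|_2^{-1/2m}=\infty$. If $f$ has a zero of infinite order, then $f=0$.
\end{thm}

Bhowmik, Pusti and Ray proved an analogue on Riemannian symmetric spaces of noncompact type for functions vanishing on an open set \cite{BPR1}. In \cite{BPR2} they extended Theorem \ref{thm-ch} to $L^p(\R^n)$, $1\le p\le2$, and obtained the following result. Here ${\bf D}(G/K)$ is the algebra of invariant differential operators and $o$ is the identity coset.

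\begin{thm}[\cite{BPR2}]\label{thm-bpr}
Let $f$ be a smooth $K$-biinvariant function on a symmetric space $G/K$, with $\Delta^mf\in L^p$ for all $m\ge0$ and $\sum_{m\ge1}\|\Delta^mf\|_p^{-1/2m}=\infty$. Suppose that $Df(x_0)=0$ for all $D\in{\bf D}(G/K)$. Then $f=0$, provided that either $G/K$ is of noncompact type and $1\le p\le2$, or $G/K$ is of compact type, $1\le p\le\infty$ and $x_0=o$.
\end{thm}

They asked whether Theorem \ref{thm-ch} holds for $p>2$, what can be said without $K$-biinvariance, and whether the radial Euclidean version of Theorem \ref{thm-bpr} holds for $2<p\le 2n/(n-1)$. Ganguly, Manna and Thangavelu \cite{GMT} subsequently treated general functions on symmetric spaces of rank one. Sarkar \cite{Sa} did so on spaces of noncompact type of any rank, for $1\le p\le2$. Recently Bhowmik and Pradhan studied compact Lie groups and their homogeneous spaces \cite{BP1}, and compact manifolds whose atlas and metric belong to a quasi-analytic class with a regular weight sequence of moderate growth \cite{BP2}. In the latter setting they proved $L^2$ observability estimates, also for elliptic operators of higher order, and deduced that a nonzero function of the class cannot vanish on a set of positive measure.

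In all these works the manifold is analytic or quasi-analytic. We show that no such assumption is needed, and neither are symmetry, compactness or completeness.

Let $M$ be a connected smooth $n$-dimensional manifold without boundary, equipped with a positive continuous density. We call an operator $P$ on $M$ \emph{admissible} if in local coordinates
\begin{equation}\label{eq-P}
Pu=\dv(a\nabla u)+b\cdot\nabla u+b_0u,
\end{equation}
where the matrix $a$ is real, symmetric, positive definite and locally Lipschitz, and $b,b_0$ are complex, measurable and locally bounded. The Laplace--Beltrami operator $\Delta$ of any locally Lipschitz metric is admissible. Let $\cD(P)$ be the space of $f$ such that $P^mf\in W^{2,2}_{\rm loc}$ for all $m\ge0$. By elliptic regularity $\cD(P)\subset C^1(M)$, and $\cD(P)=C^\infty(M)$ if the coefficients are smooth. We use the convention $1/0=\infty$.

\begin{thm}\label{thm-main}
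Let $P$ be admissible on $M$, $f\in\cD(P)$ and $p\in[1,\infty]$. Suppose that every point of $M$ has a neighbourhood $U$ such that
\begin{equation}\label{eq-carl}
\sum_{m=1}^\infty\|P^mf\|_{L^p(U)}^{-\frac1{2m}}=\infty .
\end{equation}
If $f$ has a zero of infinite order, then $f$ vanishes identically.
\end{thm}

In particular, Theorem \ref{thm-ch} holds for all $p\in[1,\infty]$, on $\R^n$ and on every Riemannian symmetric space. The case $Pf=0$ is the classical strong unique continuation theorem \cite{AKS}. Smooth functions vanishing on a set of positive measure are covered, since the density points of such a set are zeros of infinite order.

On a compact manifold, finitely many terms of the series already give information. Here we normalize the Riemannian measure so that $|M|=1$.

\begin{thm}\label{thm-compact}
Let $M$ be compact, with a Lipschitz Riemannian metric. There is a constant $C_M$, depending only on $M$ and the metric, with the following property. Let $f\in\cD(\Delta)$ be nonzero, let $p\in[1,\infty]$, and let $N\in\N$ satisfy
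\begin{equation}\label{eq-bang}
\sum_{m=1}^N\frac1{1+\big(\|\Delta^mf\|_p/\|f\|_p\big)^{\frac1{2m}}}\ge C_M .
\end{equation}
Then
\begin{enumerate}
\item[(a)] $f$ has no zero of order $N$;
\item[(b)] $\|f\|_\infty\le(2/|E|)^N\|f\|_{L^1(E)}$ for every $E\subset M$ of positive measure.
\end{enumerate}
\end{thm}

This is an analogue of the one-variable theorems of Bang \cite{Ba} and of Nazarov, Sodin and Volberg \cite{NSV}. For the Laplacian it gives observability estimates of the kind proved in \cite{BP2}, with no quasi-analyticity of the manifold, regularity of the weight sequence, relative density of $E$ or doubling condition on $f$. For a sum of eigenfunctions with eigenvalues at most $\lambda$, one can take $N=\lceil C_M(1+\sqrt\lambda)\rceil$. One then recovers, with the sharp order $\sqrt\lambda$, the vanishing order bounds and spectral inequalities on closed manifolds of \cite{DF,JL,LM,BM}, for sets of positive measure.

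The following converse shows that \eqref{eq-carl} is optimal, and that \eqref{eq-bang} is optimal up to the value of $C_M$.

\begin{thm}\label{thm-converse}
Let $P$ be admissible and let $U\subset M$ be open and nonempty. There is $c>0$ such that, whenever $N\in\N\cup\{\infty\}$ and $0<\nu_1\le\nu_2\le\cdots$ satisfy $\sum_{m=1}^N1/\nu_m\le c$, some nonzero $f\in\cD(P)$ with compact support in $U$ satisfies
\[
\|P^mf\|_\infty\le\nu_m^{2m}\|f\|_1\qquad\text{for all integers }1\le m\le N.
\]
\end{thm}

Theorem \ref{thm-main} fails for $0<p<1$, and it fails for H\"older metrics (see Remark \ref{rem-sharp}). Returning to invariant operators, we determine exactly what their vanishing at a point implies.

\begin{thm}\label{thm-sym}
Let $G/K$ be a Riemannian symmetric space of compact or noncompact type, or $\R^n$ with $K=O(n)$. Let $p\in[1,\infty]$, and let $f\in C^\infty(G/K)$ satisfy $\sum_{m\ge1}\|\Delta^mf\|_p^{-1/2m}=\infty$. Then $Df(g_0K)=0$ for all $D\in{\bf D}(G/K)$ if and only if
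\[
\int_Kf(g_0kx)\,dk=0\qquad\text{for all }x\in G/K .
\]
In particular, if $f$ is $K$-biinvariant and $Df(o)=0$ for all $D\in{\bf D}(G/K)$, then $f=0$.
\end{thm}

The question on radial functions is answered affirmatively in Corollary \ref{cor-radial}.

The idea of the proofs is as follows. A bound $\|P^kf\|\le\mu_k^{2k}$ for a single $k$ allows us to extend $f$, by adding a variable, to an approximate solution of an elliptic equation. At distances comparable to $k/\mu_k$ the error is exponentially small in $k$. Smallness of size $e^{-Ck}$ therefore spreads over such a distance, and deteriorates only to $e^{-k}$. When $k$ runs down a geometric progression, these distances add up to the Carleman series.

This scheme is modelled on Bang's real-variable proof of the Denjoy--Carleman theorem \cite{Ba}. The extra variable is a standard device for sums of eigenfunctions \cite{JL}, and our use of finite propagation speed follows \cite{CGT}. A close relative of Theorem \ref{thm-main} is Lebeau's strong unique continuation theorem for the wave equation \cite{Le}. Vessella's proof of that theorem \cite{Ve} also applies a Carleman estimate to approximate solutions of an elliptic equation.

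Section 2 contains the local estimates. Theorems \ref{thm-main} and \ref{thm-converse} are proved in Section 3, Theorem \ref{thm-compact} in Section 4, and Theorem \ref{thm-sym} in Section 5.

\section{Estimates for iterates on Euclidean spaces}

For $\Lambda\ge1$, let $\cP(\Lambda)$ be the class of operators \eqref{eq-P} on the whole Euclidean space such that $\Lambda^{-1}I\le a\le\Lambda I$ and ${\rm Lip}(a),\|b\|_\infty,\|b_0\|_\infty\le\Lambda$. For $r\le1$, the dilation taking the ball of radius $r$ to the unit ball transforms $r^2P$ into another operator of $\cP(\Lambda)$. We write $B_r$ and $\BB_r$ for the open balls of radius $r$ about the origin in $\R^n$ and $\R^{n+1}$ respectively.

In this section $P\in\cP(\Lambda)$ acts on $\R^n$ and $L=P+\partial_y^2$ acts on functions of $z=(x,y)\in\R^{n+1}$. Constants depend only on $n$ and $\Lambda$, and $C$ may change from line to line. We use the standard elliptic estimates of \cite[Chapters 8, 9]{GT} freely.

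We need a weak form of a known Carleman estimate. It follows from \cite[Theorem 2.1]{NRT}, a refinement of \cite{EV}, because the weight used there is comparable to $|z|$.

\begin{lem}[\cite{NRT}]\label{lem-carleman}
There are $\tau_0$ and $C$ such that, for $\tau\ge\tau_0$ and all $u\in W^{2,2}$ with compact support in $\BB_1\setminus\{0\}$,
\[
\big\||z|^{-\tau}u\big\|_2\le C^\tau\big\||z|^{-\tau}Lu\big\|_2 .
\]
\end{lem}

Next we recall some facts about the wave equation. The operator $P$, with domain $W^{2,2}$, is a first order perturbation of a nonpositive self-adjoint operator. Hence it generates a cosine family $\cC(t)$ on $L^2(\R^n)$ \cite[Section 3.14]{ABHN}. This family is strongly continuous and commutes with the resolvent of $P$. It satisfies $\cC(0)=I$ and $\partial_t^2\cC(t)g=\cC(t)Pg$ for $g\in W^{2,2}$. We have $\cC(t)g=\partial_tv(t)$, where $\partial_t^2v=Pv$, $v(0)=0$, $\partial_tv(0)=g$. The global and local energy inequalities therefore show that $\|\cC(t)\|_{2\to2}\le C$ for $|t|\le1$, and that $\cC(t)$ enlarges supports by at most $\sqrt\Lambda\,|t|$. We put
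\[
\cW(\psi)=\int\psi(t)\,\cC(t)\,dt,\qquad t_0=\frac1{4\sqrt\Lambda}.
\]

\begin{lem}\label{lem-wave}
For $\psi\in C_c^{4n}(-1,1)$ and $g\in L^1\cap L^2$ we have $\cW(\psi)g\in W^{2,2}$, $P\cW(\psi)g=\cW(\psi'')g$, and
\[
\|\cW(\psi)g\|_\infty\le C\|\psi\|_{C^{4n}}\|g\|_1 .
\]
\end{lem}

\begin{proof}
The Gaussian upper bound for the heat kernel of $P$ \cite{Ou} gives
\[
\|e^{tP}\|_{1\to2}+\|e^{tP}\|_{2\to\infty}\le Ct^{-n/4}e^{Ct}.
\]
Integrating against $t^{n-1}e^{-\lambda t}$, with $\lambda$ a large constant, we see that $(\lambda-P)^{-n}$ is bounded from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$. Integration by parts gives $\cW(\psi)=(\lambda-P)^{-1}\cW(\lambda\psi-\psi'')$, which proves the first two assertions. Iterating, we get
\[
\cW(\psi)=(\lambda-P)^{-n}\,\cW\big((\lambda-\partial_t^2)^{2n}\psi\big)\,(\lambda-P)^{-n}.
\]
The middle factor has norm at most $C\|\psi\|_{C^{4n}}$ on $L^2$.
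\end{proof}

For the rest of the section, $f$ is a function of class $\cD(P)$ on $B_2$. For $0<r\le1$ we set
\[
A_k(r)=r^{-n}\Big(\|f\|_{L^1(B_r)}+(r/k)^{2k}\|P^kf\|_{L^1(B_r)}\Big).
\]
This quantity controls the intermediate iterates.

\begin{lem}\label{lem-interp}
If $0<r\le1$ and $0\le j\le k-3n$, then
\[
\|P^jf\|_{L^\infty(B_{r/2})}\le C^k(k/r)^{2j}A_k(r).
\]
\end{lem}

\begin{proof}
By dilation we may take $r=1$. For $|t|<t_0$ let $u_i(t)$ be the restriction of $\cC(t)(1_{B_1}P^if)$ to $B_{1/2}$. By finite propagation speed, $u_i$ does not change if $1_{B_1}$ is replaced by a smooth cutoff equal to $1$ on $B_{3/4}$. It follows that $u_i''=u_{i+1}$. Thus $u_0$ is a smooth function with values in $L^2(B_{1/2})$, and $u_0^{(2i)}=u_i$.

Choose $\chi\in C_c^\infty(-t_0,t_0)$, equal to $1$ near $0$, with $|\chi^{(i)}|\le(Ck)^i$ for $i\le4k$ \cite[Section 1.4]{Ho}. Let $l=2(k-j)-1$ and $\Phi(t)=|t|^l/(2\,l!)$, so that $\Phi^{(2k)}=\delta_0^{(2j)}$. Put
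\[
\alpha=\chi\Phi,\qquad\beta=\delta_0^{(2j)}-\alpha^{(2k)} .
\]
Then $\alpha\in C_c^{4n}$ since $l>4n$, and $\beta$ is a smooth function vanishing near $0$. For $0<|t|<1$ and $i\le l$ we have $|\Phi^{(i)}(t)|\le1/(l-i)!\le e^kk^{i-l}$, and the higher derivatives vanish there. The Leibniz rule gives $|\alpha^{(i)}(t)|\le C^kk^{i-l}$ for $t\neq0$ and $i\le4k$. Absorbing fixed powers of $k$ in $C^k$, we obtain
\[
\|\alpha\|_{C^{4n}}\le C^kk^{2j-2k},\qquad\|\beta\|_{C^{4n}}\le C^kk^{2j}.
\]
Pairing the identity $\delta_0^{(2j)}=\alpha^{(2k)}+\beta$ with $u_0$ gives
\[
P^jf=\cW(\alpha)(1_{B_1}P^kf)+\cW(\beta)(1_{B_1}f)\qquad\text{on }B_{1/2}.
\]
The result now follows from Lemma \ref{lem-wave}.
\end{proof}

Fix $k_0\ge\max\{12n,\tau_0+2\}$. For $k\ge k_0$ we put $q=k-3n$, so that $2q\ge3k/2$, and define
\begin{equation}\label{eq-F}
F(x,y)=\sum_{j=0}^{q-1}\frac{(-1)^jy^{2j}}{(2j)!}P^jf(x).
\end{equation}
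Then $F(x,0)=f(x)$ and $LF=(-1)^{q-1}y^{2q-2}P^qf/(2q-2)!$. Since $\sum_ik^i/i!=e^k$, Lemma \ref{lem-interp} yields
\begin{equation}\label{eq-Fest}
\sup_{\BB_{r/2}}|F|\le C^kA_k(r)\quad(0<r\le1),\qquad
|LF(z)|\le C^kA_k(1)|z|^{2q-2}\quad(z\in\BB_{1/2}).
\end{equation}
The next inequality is our substitute for Taylor's formula.

\begin{lem}\label{lem-three}
If $k\ge k_0$, $R\le1$ and $0<\rho\le r\le R/16$, then
\[
\|f\|_{L^\infty(B_r)}\le\Big(\frac{Cr}R\Big)^{k/2}
\left[\Big(\frac R\rho\Big)^k\|f\|_{L^\infty(B_\rho)}+A_k(R)\right].
\]
\end{lem}

\begin{proof}
We may take $R=1$. Let $A$ denote the expression in square brackets. Then
\[
A_k(\rho)\le C\|f\|_{L^\infty(B_\rho)}+\rho^{2k-n}A_k(1)\le C\rho^kA .
\]
Since $2q-2\ge k$, it follows from \eqref{eq-Fest} that
\begin{equation}\label{eq-three}
|F|\le C^k\rho^kA\ \text{ on }\BB_{\rho/2},\qquad
|F|\le C^kA\ \text{ and }\ |LF|\le C^k|z|^kA\ \text{ on }\BB_{1/2}.
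\end{equation}

Let $\eta$ be a smooth cutoff which equals $1$ for $\rho/4\le|z|\le1/8$ and vanishes for $|z|\le\rho/8$ and for $|z|\ge1/4$. We choose it so that $|\nabla^i\eta|\le Cs^{-i}$, $i=1,2$, on each of the two shells $s/8\le|z|\le s/4$, $s\in\{\rho,1\}$. The commutator $[L,\eta]F$ is supported in these shells. By Caccioppoli's inequality and \eqref{eq-three}, its $L^2$ norm on each of them is at most
\[
Cs^{-2}\|F\|_{L^2(\BB_{s/2})}+C\|LF\|_{L^2(\BB_{s/2})}\le C^ks^{k-2}A .
\]
Hence $\||z|^{-\tau}L(\eta F)\|_2\le C^kA$ for $\tau=k-2$, and Lemma \ref{lem-carleman} gives $\||z|^{-\tau}\eta F\|_2\le C^kA$. Using \eqref{eq-three} on $\BB_{\rho/4}$, we conclude that $\|F\|_{L^2(\BB_{2r})}\le C^kr^{k-2}A$. The interior estimate for $L$ now gives
\[
\sup_{\BB_r}|F|\le Cr^{-\frac{n+1}2}\|F\|_{L^2(\BB_{2r})}+Cr^2\|LF\|_{L^\infty(\BB_{2r})}\le C^kr^{k/2}A ,
\]
because $k\ge n+5$. It remains to put $y=0$.
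\end{proof}

\section{Chernoff's theorem for Riemannian manifolds}

Let $P$ be admissible on $M$. We fix an auxiliary complete smooth metric on $M$, with distance $d$ and open balls $\cB(x,r)$.

Let $\cK\subset M$ be compact. Each $x\in\cK$ is the origin of a chart with range $B_2$ in which $P$ agrees with an operator of $\cP(\Lambda)$, and in which distances and volumes are comparable to the Euclidean ones. Here $\Lambda$ and the comparison constants are independent of $x\in\cK$. Such charts are obtained from finitely many charts by translation and a fixed dilation. To extend the coefficients to $\R^n$, compose $a$ with the nearest point projection onto $\overline{B_2}$, and extend $b,b_0$ by zero.

For $f\in\cD(P)$ with $\|f\|_{L^1(M)}\le1$, we define
\[
\mu_k=\|P^kf\|_{L^1(M)}^{\frac1{2k}},\qquad h_k=\min\Big\{1,\frac k{\mu_k}\Big\},\qquad H_i=\max_{2^i\le k<2^{i+1}}h_k\quad(i\ge0).
\]
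We call $k$ \emph{regular} if $h_k\ge1/k$. For regular $k$ we have, in each of the above charts,
\begin{equation}\label{eq-Ak}
A_k(h_k)\le Ch_k^{-n}\big(1+(h_k\mu_k/k)^{2k}\big)\le C^k .
\end{equation}
We apply Lemma \ref{lem-three} with $R=h_k$ and with $r$ a sufficiently small fixed multiple of $R$. This gives $\varepsilon\in(0,1/2)$ and $k_0$, depending on $\cK$ but not on $f$, such that
\begin{equation}\label{eq-step}
\sup_{\cB(x,2\varepsilon h_k)}|f|\le t^{-k}\sup_{\cB(x,th_k)}|f|+e^{-2k}
\end{equation}
for all $x\in\cK$, all $0<t\le\varepsilon$ and all regular $k\ge k_0$.

We say that $f$ is \emph{$(N,\delta)$-small at $x_0$} if $|f|\le e^{-k}$ on $\cB(x_0,\delta h_k)$ for every regular $k$ with $1/\delta\le k\le\delta N$. Letting $t\to0$ in \eqref{eq-step}, with $k<N$, we obtain the following.

\begin{lem}\label{lem-zero}
For every compact $\cK$ there is $\delta\in(0,1)$, independent of $f$ and $N$, such that $f$ is $(N,\delta)$-small at each of its zeros of order $N$ in $\cK$.
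\end{lem}

We now propagate this smallness. No monotonicity or convexity of the sequence $\mu_k$ is assumed.

\begin{lem}\label{lem-prop}
For every compact $\cK\subset M$ and $\delta\in(0,1)$ there is a constant $C_*$ with the following property. Suppose that $f\in\cD(P)$, that $\|f\|_{L^1(M)}\le1$, and that $f$ is $(N,\delta)$-small at some $x_0\in\cK$. If $J\ge1$ and
\[
\sum_{i:\ J\le2^i\le N}H_i\ge C_*,
\]
then $|f|\le e^{-J}$ on $\cK$.
\end{lem}

\begin{proof}
Fix $d_0>\operatorname{diam}\cK$. Let $\varepsilon$ and $k_0$ be the constants in \eqref{eq-step} for the closed $d_0$-neighbourhood of $\cK$, which is compact. Put $t=\min\{\varepsilon,\delta/2\}$ and $\kappa=2+\log(1/t)$.

For each $i$ in the sum, choose $k\in[2^i,2^{i+1})$ with $h_k=H_i$. Discard the chosen $k$ which are not regular. This lowers the sum by at most $\sum_i2^{-i}\le2$. Discard also those with $k<\max\{k_0,1/\delta\}$ or $k>\delta N$. Their number is bounded in terms of $k_0$ and $\delta$, and each contributes at most $1$. Finally, fix an integer $s$ with $2^{s-1}\ge\kappa$, and keep only the residue class of $i$ modulo $s$ with the largest contribution. If $C_*$ is large enough, we are left with regular integers $k_1>\dots>k_l\ge J$ in $[\max\{k_0,1/\delta\},\delta N]$ such that
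\[
k_{j-1}\ge\kappa k_j,\qquad\rho_1+\dots+\rho_l\ge d_0,\qquad\text{where }\rho_j=th_{k_j}.
\]

Let $r_j=\min\{d_0,\rho_1+\dots+\rho_j\}$. We show by induction on $j$ that
\begin{equation}\label{eq-ind}
|f|\le e^{-k_j}\qquad\text{on }\cB(x_0,r_j).
\end{equation}
If $r_j\le2\rho_j$, and in particular if $j=1$, this follows from $(N,\delta)$-smallness, since $2\rho_j\le\delta h_{k_j}$. Otherwise $r_{j-1}\ge r_j-\rho_j>\rho_j$. Given $x'\in\cB(x_0,r_j)$, we can then find $x$ on a minimizing geodesic from $x_0$ to $x'$ with
\[
d(x_0,x)\le r_{j-1}-\rho_j,\qquad d(x,x')<2\rho_j .
\]
As $\cB(x,\rho_j)\subset\cB(x_0,r_{j-1})$, the induction hypothesis and \eqref{eq-step} give
\[
|f(x')|\le t^{-k_j}e^{-\kappa k_j}+e^{-2k_j}=2e^{-2k_j}\le e^{-k_j}.
\]
This proves \eqref{eq-ind}. The case $j=l$ gives the lemma, because $\cK\subset\cB(x_0,d_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
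Condition \eqref{eq-carl} persists if we shrink $U$ or multiply $f$ by a nonzero constant. So we may take each $U$ open, connected and relatively compact and, by H\"older's inequality, assume that $p=1$. Let $Z$ be the set of zeros of $f$ of infinite order. It suffices to show that $f=0$ on every such $U$ which meets $Z$. Indeed, the nonempty set $Z$ is then open and closed, and so $Z=M$.

Let $x_0\in U\cap Z$, and normalize $f$ so that $\|f\|_{L^1(U)}\le1$. We use the preceding lemmas on the manifold $U$, and first check that $\sum_iH_i=\infty$. If some $\mu_m$ is zero, then all later ones are, and $H_i=1$ for large $i$. Otherwise the numbers
\[
\max_{2^i\le m<2^{i+1}}\frac m{\mu_m}\ \ge\sum_{2^i\le m<2^{i+1}}\frac1{\mu_m}
\]
are finite and have infinite sum by \eqref{eq-carl}. The sum remains infinite when each term is truncated at $1$, and the truncated terms are the $H_i$.

Let $\cK\subset U$ be a compact set containing $x_0$. By Lemma \ref{lem-zero}, $f$ is $(N,\delta)$-small at $x_0$ for a fixed $\delta$ and all $N$. Given $J$, Lemma \ref{lem-prop} with $N$ sufficiently large shows that $|f|\le e^{-J}$ on $\cK$. Since $J$ and $\cK$ are arbitrary, $f=0$ on $U$.
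\end{proof}

For the converse, we transplant the classical construction by repeated convolution \cite[Theorem 1.3.5]{Ho} with the help of the wave equation.

\begin{proof}[Proof of Theorem \ref{thm-converse}]
We work in a chart in $U$ with range $B_2$, in which $P$ agrees with an operator of $\cP(\Lambda)$. Fix $g\in C_c^\infty(B_{1/2})$ with $\|g\|_2=1$. Choose $0<t_1<t_0/2$ such that $\|\cC(t)g-g\|_2\le1/2$ for $|t|\le2t_1$, and fix a nonnegative $\varphi\in C_c^\infty(-t_1,t_1)$ of integral $1$.

The function $\theta_s(t)=s^{-2}(s-|t|)_+$ is a probability density, and $\theta_s''$ is a measure of total variation $4/s^2$. Let $s_m=2T/\nu_m$, where $T\ge1$ is chosen below, and let $c=t_1/(2T)$. Then $\sum_{m\le N}s_m\le t_1$. Hence the convolution $\psi$ of $\varphi$ with all the $\theta_{s_m}$, $m\le N$, is a smooth probability density supported in $(-2t_1,2t_1)$.

Put $f=\cW(\psi)g$. Then $f$ is supported in $\overline{B_{3/4}}$, and $\|f-g\|_2\le1/2$. By Lemma \ref{lem-wave}, $f\in\cD(P)$ and $P^mf=\cW(\psi^{(2m)})g$. Placing two derivatives on each of $\theta_{s_1},\dots,\theta_{s_m}$, we get
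\[
\|f\|_\infty\le C_1,\qquad\|P^mf\|_\infty\le C_1\prod_{j=1}^m\frac4{s_j^2}\le C_1T^{-2}\nu_m^{2m}\quad(1\le m\le N),
\]
where $C_1$ is independent of $T$, $N$ and the $\nu_m$. Moreover $\|f\|_1\ge\|f\|_2^2/\|f\|_\infty\ge1/(4C_1)$. The density of $M$ is comparable to Lebesgue measure in the chart, so a sufficiently large fixed $T$ gives the assertion.
\end{proof}

\begin{rem}\label{rem-sharp}
\begin{enumerate}
\item Let $(\nu_m)$ be positive and nondecreasing. The class of $f\in\cD(P)$ with $\|P^mf\|_\infty\le\nu_m^{2m}$ for all $m\ge1$ contains no nonzero function with a zero of infinite order \emph{if and only if} $\sum1/\nu_m=\infty$. Sufficiency is Theorem \ref{thm-main}. If the series converges, apply Theorem \ref{thm-converse} to a small ball $U$ and the sequence $\max\{\nu_m,T\}$ with $T$ large, and multiply the resulting function by a small constant.

\item Theorem \ref{thm-main} is false for $0<p<1$, even for the Laplacian on $\R^n$. This is an instance of the Douady--Peetre phenomenon \cite{Pe}; see also \cite{HW}. We give a construction.

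Take smooth nondecreasing maps $\sigma_l$ of $[0,1]$ onto itself which converge uniformly to the identity, and such that the measure of the support of $\sigma_l'$ tends to $0$. By H\"older's inequality, $\int|\sigma_l'|^p\to0$. Let $\phi\in C_c^\infty(0,1)$ and $j\ge0$, and choose $v_0,\dots,v_{j-1}\in C_c^\infty(0,1)$ with $\int x^sv_i\,dx=\delta_{is}$ for $0\le s<j$. The matrix $\big(\int x^s\,v_i\circ\sigma_l\,dx\big)$ tends to the identity, and $\int x^s\,\phi^{(j)}\circ\sigma_l\,dx\to0$ for $s<j$. So for large $l$ there are numbers $c_{i,l}\to0$ such that $(\phi^{(j)}-\sum_ic_{i,l}v_i)\circ\sigma_l$ has vanishing moments of all orders less than $j$. This function is the $j$-th derivative of some $\tilde\phi_l\in C_c^\infty(0,1)$. We have $\tilde\phi_l\to\phi$ in $C^j$ and $\int|\tilde\phi_l^{(j+1)}|^p\to0$.

Starting from $\phi_0$ with $\|\phi_0\|_\infty=1$, we can thus choose $\phi_{j+1}\in C_c^\infty(0,1)$ with
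\[
\|\phi_{j+1}-\phi_j\|_{C^j}\le2^{-j-2},\qquad\int|\phi_{j+1}^{(j+1)}|^p\le1 .
\]
The limit $\phi\in C_c^\infty(\R)$ is nonzero, and $\int|\phi^{(j)}|^p\le2$ for all $j$. The compactly supported function $f(x)=\phi(x_1)\cdots\phi(x_n)$ then satisfies $\int|\Delta^mf|^p\le2^nn^m$, and hence \eqref{eq-carl}.

\item Mandache \cite{Ma} constructed a uniformly elliptic symmetric matrix $a$ on $\R^3$, H\"older continuous of every order less than $1$, and a nonzero solution of $\dv(a\nabla u)=0$ which vanishes on a half-space. This $u$ is harmonic for the metric $(\det a)a^{-1}$. So Theorem \ref{thm-main} does not extend to H\"older metrics.
\end{enumerate}
\end{rem}

\section{Chernoff's theorem for compact manifolds}

Part (b) of Theorem \ref{thm-compact} requires two known facts. Let $\cL=\dv(\mathcal A\nabla)$ be an operator of class $\cP(\Lambda)$ on $\R^{n+1}$, and let $u$ be a real solution of $\cL u=0$ in $\BB_1$. Let $\BB$ be a ball of radius $r\le1/4$ with centre $z_0\in\BB_{1/4}\cap\{y=0\}$.

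The first fact is the theorem of Logunov and Malinnikova \cite[Theorem 5.1]{LM}; see also \cite{TWZ}. If $E\subset\BB\cap\{y=0\}$ has $n$-dimensional measure at least $\sigma r^n$, then
\begin{equation}\label{eq-LM}
\sup_\BB|\nabla u|\le C\Big(\sup_E|\nabla u|\Big)^\vartheta\Big(\sup_{2\BB}|\nabla u|\Big)^{1-\vartheta},
\end{equation}
where $C$ and $\vartheta\in(0,1)$ depend only on $n$, $\Lambda$ and $\sigma$.

The second fact is the doubling property. If $T\ge1$ and $\sup_{\BB_1}|\nabla u|\le e^T\sup_{\BB_{1/4}}|\nabla u|$, then
\begin{equation}\label{eq-GL}
\sup_{2\BB}|\nabla u|\le e^{CT}\sup_\BB|\nabla u| ,
\end{equation}
with $C=C(n,\Lambda)$. This is the doubling inequality of Garofalo and Lin \cite{GL} for the solution $u-u(z_0)$, combined with the interior gradient estimate.

Let $Q_0\subset\R^n\times\{0\}$ be the cube of diameter $1/4$ centred at the origin. A Calder\'on--Zygmund argument gives the dependence on the measure of $E$.

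\begin{lem}\label{lem-remez}
Let $T\ge1$, $0<\gamma\le1/2$, and let $E\subset Q_0$ satisfy $|E|\ge\gamma|Q_0|$. If $V\in W^{2,2}(\BB_1)\cap C^1(\overline{\BB_1})$ and $\cL V$ is bounded, then
\[
\sup_{\BB_{1/4}}|\nabla V|\le\gamma^{-CT}\Big(\sup_E|\nabla V|+\|\cL V\|_{L^\infty(\BB_1)}\Big)+e^{-T}\sup_{\BB_1}|\nabla V|,
\]
where $C=C(n,\Lambda)$.
\end{lem}

\begin{proof}
By treating real and imaginary parts separately, with $T+1$ in place of $T$, we may take $V$ real. The solution of $\cL w=\cL V$ in $\BB_1$ with zero boundary values satisfies $\sup|\nabla w|\le C\|\cL V\|_\infty$. So it suffices to prove the inequality for $u=V-w$, which solves $\cL u=0$. We may assume that $\sup_{\BB_1}|\nabla u|\le e^T\sup_{\BB_{1/4}}|\nabla u|$, since otherwise there is nothing to prove.

For a dyadic subcube $Q$ of $Q_0$, let $\BB_Q\supset Q$ be the concentric ball of radius $\operatorname{diam}Q$. If a set $E'$ has density at least $2^{-n-1}$ in $Q$, then \eqref{eq-LM} and \eqref{eq-GL} give
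\begin{equation}\label{eq-cube}
\sup_{\BB_Q}|\nabla u|\le e^{CT}\sup_{E'}|\nabla u| .
\end{equation}

Suppose that $|E|\le|Q_0|/2$. The maximal dyadic cubes in which $E$ has density greater than $1/2$ cover almost all of $E$. In each of their parents, the density of $E$ lies in $(2^{-n-1},1/2]$. Let $E^+$ be the union of these parents, which is the disjoint union of the maximal ones among them. Then $|E^+|\ge2|E|$, and $\sup_{E^+}|\nabla u|\le e^{CT}\sup_E|\nabla u|$ by \eqref{eq-cube}.

After at most $\log_2(1/\gamma)$ such steps we reach a set of density greater than $1/2$ in $Q_0$. We finish by applying \eqref{eq-cube} to $Q_0$, for which $\BB_{Q_0}=\BB_{1/4}$.
\end{proof}

From now on $M$ is as in Theorem \ref{thm-compact}. We use the notation of Section 3 with $P=\Delta$ and $\cK=M$, and constants depend only on $M$ and its metric. The point of the next lemma is that $\delta$ does not depend on $\gamma$.

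\begin{lem}\label{lem-set}
There is $\delta\in(0,1)$ with the following property. Let $f\in\cD(\Delta)$, $\|f\|_1\le1$ and $0<\gamma\le1/2$. If $|f|\le\gamma^{N-1}$ on a set $E$ with $|E|\ge\gamma$, then $f$ is $(N,\delta)$-small at some point.
\end{lem}

\begin{proof}
We first choose the point. Cover $M$ by finitely many fixed coordinate cubes. In one of them $E$ has density at least $2c\gamma$, with $c>0$ depending only on $M$. The maximal dyadic subcubes in which the density of $E$ is less than $c\gamma$ are disjoint, so they contain at most half of that part of $E$. Hence there is a point $x_0$ of the cube such that $E$ has density at least $c\gamma$ in every dyadic subcube containing $x_0$. Since $\gamma\le1/2$, it follows that in the chart centred at $x_0$
\begin{equation}\label{eq-dens}
|E\cap tQ_0|\ge\gamma^C|tQ_0|\qquad\text{for all }0<t\le1 .
\end{equation}

Fix a regular $k\ge k_0$. We dilate the chart so that $B_{h_k}$ becomes $B_1$, and keep the notation $f$ and $E$. Then \eqref{eq-dens} still holds, and $A_k(1)\le C^k$ by \eqref{eq-Ak}. The rescaled operator has the form $P=\omega^{-1}\dv(\omega a\nabla)$, where $\omega$ is the Riemannian density, and $\omega^{\pm1}$, $a^{\pm1}$ have uniformly bounded Lipschitz norms. So $\cL=\omega(P+\partial_y^2)$ is an operator of the type considered in Lemma \ref{lem-remez}.

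With $F$ as in \eqref{eq-F}, let $V(x,y)=\int_0^yF(x,s)\,ds$. Since $F$ is even in $y$, we have $\cL V=\omega\int_0^yLF\,ds$. Thus, by \eqref{eq-Fest},
\[
\nabla V(x,0)=(0,f(x)),\qquad|V|\le C^k\ \text{ and }\ |\cL V|\le C^k|z|^{2q-1}\ \text{ on }\BB_{1/2}.
\]
Put $S(t)=\sup_{\BB_t}|\nabla V|$. The interior gradient estimate gives $S(1/4)\le C^k$. For $t\le1/4$ we apply Lemma \ref{lem-remez} to $t^{-1}V(t\,\cdot)$, with $e^{-T}=\frac12\,4^{-2q}$. In view of \eqref{eq-dens}, we get
\[
S(t/4)\le\gamma^{-Ck}\big(\gamma^{N-1}+t^{2q}\big)+\tfrac12\,4^{-2q}S(t).
\]
The numbers $s_i=4^{2qi}S(4^{-i})$ therefore satisfy $s_1\le C^k$, and $s_{i+1}\le\gamma^{-Ck}+s_i/2$ as long as $4^{-2qi}\ge\gamma^{N-1}$. Consequently there is a constant $C_2$ such that
\begin{equation}\label{eq-S}
S(t)\le\gamma^{-C_2k}t^{2q}\le\gamma^{-C_2k}t^{3k/2}
\end{equation}
for every $t=4^{-i}$, $i\ge1$, with $t^{2k}\ge\gamma^{N-1}$.

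By Lemma \ref{lem-three} and the bound on $A_k(1)$, there is a constant $r_0\le1/16$ such that
\[
\|f\|_{L^\infty(B_t)}\le t^k\ \text{ for some }t\le r_0\quad\Longrightarrow\quad\|f\|_{L^\infty(B_{r_0})}\le e^{-k}.
\]
Fix a constant $C_3\ge2C_2$ with $2^{-C_3}\le r_0$, and choose $t=4^{-i}$ with $\gamma^{C_3+2}\le t\le\gamma^{C_3}$. If $N\ge(2C_3+5)k$, then \eqref{eq-S} applies and gives $\|f\|_{L^\infty(B_t)}\le S(t)\le t^k$. Undoing the dilation, we find that $|f|\le e^{-k}$ on $B_{r_0h_k}$ for every regular $k$ with $k_0\le k\le N/(2C_3+5)$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-compact}]
We suppose that (a) or (b) fails, and bound the sum in \eqref{eq-bang} by a constant. Normalize $f$ so that $\|f\|_\infty=1$. Then $\|f\|_1\le1$ and $\mu_m^{2m}=\|\Delta^mf\|_1\le\|\Delta^mf\|_p/\|f\|_p$. So it is enough to bound $\sum_{m\le N}(1+\mu_m)^{-1}$.

If (a) fails, Lemma \ref{lem-zero} applies. If (b) fails for a set $E$, put $\gamma=|E|/2$. Then $\|f\|_{L^1(E)}<\gamma^N$, so by Chebyshev's inequality $|f|\le\gamma^{N-1}$ on a set of measure at least $\gamma$, and Lemma \ref{lem-set} applies. In both cases $f$ is $(N,\delta)$-small at some point, with $\delta$ depending only on $M$. Since $\|f\|_\infty>e^{-1}$, Lemma \ref{lem-prop} with $J=1$ shows that
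\begin{equation}\label{eq-H}
\sum_{2^i\le N}H_i<C_* .
\end{equation}

We claim that
\begin{equation}\label{eq-claim}
m\le C(1+\mu_m)\qquad\text{for }1\le m\le N .
\end{equation}
The heat kernel bound on $M$ implies that $(1-\Delta)^{-n}$ maps $L^1$ to $L^2$. By the spectral theorem,
\[
\|\Psi(-\Delta)\|_{1\to2}\le C\sup_{s\ge0}(1+s)^n|\Psi(s)|
\]
for every Borel function $\Psi$. Let $\lambda=1+\mu_m$, and let $k$ be an integer with $\lambda\le k\le m-n$. Writing $s^k=s^k1_{\{s\le\lambda^2\}}+s^{k-m}1_{\{s>\lambda^2\}}\,s^m$, we get
\[
\|\Delta^kf\|_1\le\|\Delta^kf\|_2\le C\lambda^{2k+2n}\big(\|f\|_1+\lambda^{-2m}\|\Delta^mf\|_1\big)\le Ck^{2k+2n}.
\]
So $h_k\ge1/C_4$ for all such $k$, with a constant $C_4$. By \eqref{eq-H}, the interval $[\lambda,m-n]$ contains at most $C_4C_*$ powers of $2$. Hence $m-n\le2^{C_4C_*+1}\lambda$, which proves \eqref{eq-claim}.

It follows from \eqref{eq-claim} that $m/(1+\mu_m)\le Ch_m$ for $m\le N$. Therefore
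\[
\sum_{m=1}^N\frac1{1+\mu_m}\le C\sum_{m=1}^N\frac{h_m}m\le C\sum_{2^i\le N}H_i<CC_* ,
\]
and we can take $C_M=CC_*$.
\end{proof}

\section{Chernoff's theorem for symmetric spaces}

\begin{proof}[Proof of Theorem \ref{thm-sym}]
Let $x_0=g_0K$ and $f^\natural(x)=\int_Kf(g_0kx)\,dk$. For $D\in{\bf D}(G/K)$ we have $Df^\natural(o)=Df(x_0)$. So if $f^\natural=0$, then $Df(x_0)=0$ for all such $D$.

Conversely, suppose that $Df(x_0)=0$ for all $D\in{\bf D}(G/K)$. Let $T$ be any differential operator on $G/K$. The formula
\[
D_Tu(gK)=\int_KT\big[x\mapsto u(gkx)\big](o)\,dk
\]
defines an element of ${\bf D}(G/K)$, and $Tf^\natural(o)=D_Tf(x_0)=0$. Thus $f^\natural$ has a zero of infinite order at $o$. Since $G$ acts by isometries, $\|\Delta^mf^\natural\|_p\le\|\Delta^mf\|_p$ for all $m$. Theorem \ref{thm-main} now gives $f^\natural=0$.

For the last assertion, take $g_0$ to be the identity and note that $f^\natural=f$ when $f$ is $K$-biinvariant.
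\end{proof}

\begin{cor}\label{cor-radial}
Let $n\ge2$ and $1\le p\le2n/(n-1)$. Let $f\in C^\infty(\R^n)\cap L^p(\R^n)$ be radial, with $\sum_{m\ge1}\|\Delta^mf\|_p^{-1/2m}=\infty$. If there is $x_0\in\R^n$ such that $\Delta^mf(x_0)=0$ for all $m\ge0$, then $f=0$.
\end{cor}

\begin{proof}
The operators invariant under Euclidean motions are the polynomials in $\Delta$. Since $f$ is radial, Theorem \ref{thm-sym} gives
\[
0=\int_{O(n)}f(x_0+kx)\,dk=\int_{O(n)}f(x+k^{-1}x_0)\,dk\qquad(x\in\R^n).
\]
If $x_0=0$, we are done. Otherwise $f*\sigma=0$, where $\sigma$ is the normalized measure on the sphere of radius $|x_0|$, and we are in the situation of Thangavelu's one-radius theorem \cite{Th}. Indeed, $\widehat f$ is supported in the zero set of $\widehat\sigma$, a locally finite union of spheres. Its product with a smooth cutoff isolating one sphere is the Fourier transform of an $L^p$ function. By \cite[Theorem 1]{AN}, an $L^p$ function with $p\le2n/(n-1)$ whose Fourier transform is carried by a $C^1$ hypersurface is zero. Hence $\widehat f=0$.
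\end{proof}

\begin{rem}
The examples in \cite[Section 3]{BPR2} show that Corollary \ref{cor-radial} fails for $p>2n/(n-1)$, so its range is exact. The counterexamples given there to Theorem \ref{thm-bpr} for $p>2$ are spherical functions vanishing at a point $x_0\ne o$. Theorem \ref{thm-sym} shows that there is no counterexample with $x_0=o$, for any $p\in[1,\infty]$.
\end{rem}

\end{document}
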